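\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{conv}[prop]{Convention}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\USp}{\mathrm{USp}}
\newcommand{\SO}{\mathrm{SO}}
\renewcommand{\O}{\mathrm{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\allowdisplaybreaks

\title{Moments of traces of random symplectic and orthogonal matrices in the full range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

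\begin{abstract}
We evaluate the Haar integrals
$$\int_G\prod_j\tr(U^j)^{a_j}\,\mathrm dU,\qquad G=\USp(2n),\ \SO(N),\ \O(N),$$
for arbitrary exponents $a_j$, by a formula whose number of terms is bounded in terms of $\sum a_j$ alone. It consists of a Gaussian moment and a sequence of explicit corrections. For $\USp(2n)$ the $r$-th correction first appears at the size $\sum ja_j=r(2n+r+1)$. Keeping only the first correction gives the formula proved by Entin and Pirani for $\sum ja_j\le 4n+1$. We show that their formula is valid up to $4n+5$ and has counterexamples of every even size from $4n+6$ on.

As applications, we show that narrow bandwidth linear statistics have asymptotically Gaussian moments at all frequencies, answering a question of Entin and Pirani, and we evaluate their multiple character sums over $\F_q[x]$ for large $q$ with no restriction on the degrees.
\end{abstract}

\maketitle

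\section{Introduction}

Let $G$ be one of the groups $\USp(2n),\SO(N),\O(N)$, with its Haar probability measure. Many statistics of the eigenvalues of a random $U\in G$ reduce to the \emph{trace moments}
$$M(G,\ba)=\int_G\prod_{j\ge1}\tr(U^j)^{a_j}\,\mathrm dU.$$
We use the notation of \cite{EP24}. Thus $\ba=(a_1,a_2,\ldots)$ belongs to the set $\mathcal P$ of finitely supported sequences of nonnegative integers, and is identified with the partition having $a_j$ parts equal to $j$. Its length is $\ell(\ba)=\sum a_j$ and its size is $|\ba|=\sum ja_j$. Sums, differences and inequalities in $\mathcal P$ are taken coordinatewise, and binomial and multinomial coefficients are products over the coordinates, for example $\binom\ba\bb=\prod_j\binom{a_j}{b_j}$. Let $\eta_j$ be $1$ for even $j$ and $0$ for odd $j$. With $X_1,X_2,\ldots$ independent standard real Gaussians, put
$$g(\ba)=\mathbb E\prod_j\big(\sqrt j\,X_j+\eta_j\big)^{a_j}=\prod_j\sum_{0\le l\le a_j/2}\binom{a_j}{2l}(2l-1)!!\,j^l\,\eta_j^{a_j-2l}\qquad(0^0=1).$$

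For small $|\ba|$ the trace moments are Gaussian. This was discovered by Diaconis and Shahshahani \cite{DS94} (see also \cite{DE01}), and Hughes and Rudnick \cite[Theorem 3]{HR03} obtained the first two ranges in
\begin{equation}\label{eq:gauss}
\begin{aligned}
M(\USp(2n),\ba)&=(-1)^{\ell(\ba)}g(\ba),&\quad&|\ba|\le 2n+1,\\
M(\SO(N),\ba)&=g(\ba),&&|\ba|\le N-1,\\
M(\O(N),\ba)&=g(\ba),&&|\ba|\le N/2.
\end{aligned}
\end{equation}
Moments of length at most $2$ are known for all sizes \cite{HR03,KO08}. For arbitrary length, Entin and Pirani \cite[Theorem 1]{EP24} went beyond the Gaussian range by means of hyperelliptic $L$-functions. They proved that for $|\ba|\le 4n+1$
\begin{equation}\label{eq:EP}
M(\USp(2n),\ba)=(-1)^{\ell(\ba)}\sum_{\bb\le\ba}\binom\ba\bb g(\bb)\,\phi(n,\ba-\bb),
\end{equation}
where $\phi(n,\mathbf 0)=1$, $\phi(n,\bc)=0$ for odd $|\bc|$, and otherwise
$$\phi(n,\bc)=-\sum_{\substack{\bd\le\bc\\|\bd|\le|\bc|/2-n-1}}(-1)^{\ell(\bd)}\binom\bc\bd.$$
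They left open whether \eqref{eq:EP} persists for larger $|\ba|$, as well as the problem of finding an orthogonal analog.

Our main result is a formula of the same shape, for all three groups, with no restriction on $\ba$. To state it we define some weights. Given integers $k_1,\ldots,k_p$, put $A_0=0$, $A_i=k_1-k_2+\cdots+(-1)^{i-1}k_i$, and
$$\alpha=\max_{0\le i\le p,\ i\text{ even}}A_i,\qquad \beta=\min_{1\le i\le p,\ i\text{ odd}}A_i.$$
Define
\begin{equation}\label{eq:omega}
\omega(k_1,\ldots,k_p)=\begin{cases}
\max(\beta-\alpha+1,0),&p\text{ even and }A_p=0,\\
1,&p\text{ odd, }A_p\text{ even and }\alpha\le A_p/2\le\beta,\\
0,&\text{otherwise.}\end{cases}
\end{equation}
By Lemma \ref{lem:count} below, $\omega$ is invariant under cyclic shifts, so we may set
\begin{equation}\label{eq:Omega}
\Omega(k_1,\ldots,k_r)=\sum_{\sigma\in S_r}\sgn(\sigma)\prod_{\substack{(i_1\cdots i_p)\\\text{cycle of }\sigma}}\omega(k_{i_1},\ldots,k_{i_p}),
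\end{equation}
where fixed points count as cycles. Finally, let $\psi_0(N,\bc)$ be $1$ if $\bc=\mathbf 0$ and $0$ otherwise, and for $r\ge1$ let
\begin{equation}\label{eq:psi}
\psi_r(N,\bc)=\frac1{r!}\sum_{\substack{\bc_1+\cdots+\bc_r=\bc\\\bd_1\le\bc_1,\ldots,\bd_r\le\bc_r}}\binom{\bc}{\bc_1,\ldots,\bc_r}\left(\prod_{i=1}^r(-1)^{\ell(\bd_i)}\binom{\bc_i}{\bd_i}\right)\Omega(k_1,\ldots,k_r),
\end{equation}
with $k_i=|\bc_i|-2|\bd_i|-N$.

\begin{thm}\label{thm:main}
For all $n,N\ge1$ and all $\ba\in\mathcal P$,
\begin{align}
M(\USp(2n),\ba)&=(-1)^{\ell(\ba)}\sum_{\bb\le\ba}\binom\ba\bb g(\bb)\sum_{r=0}^{\ell(\ba)}(-1)^r\psi_r(2n+2,\ba-\bb),\label{eq:Sp}\\
M(\SO(N),\ba)&=\sum_{\bb\le\ba}(-1)^{\ell(\ba-\bb)}\binom\ba\bb g(\bb)\sum_{r=0}^{\ell(\ba)}(-1)^{rN}\psi_r(N,\ba-\bb),\label{eq:SO}\\
M(\O(N),\ba)&=\sum_{\bb\le\ba}(-1)^{\ell(\ba-\bb)}\binom\ba\bb g(\bb)\sum_{r=0}^{\ell(\ba)}\eta_r\,\psi_r(N,\ba-\bb).\label{eq:O}
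\end{align}
\end{thm}

The number of terms is bounded in terms of $\ell(\ba)$, independently of $n$, $N$ and the sizes of the parts. The terms with $r=0$ give the Gaussian moment. Since $\Omega(k)=\omega(k)$ is the indicator function of the nonnegative even integers, we have
$$\phi(n,\bc)=\psi_0(2n+2,\bc)-\psi_1(2n+2,\bc).$$
Hence \eqref{eq:EP} is the truncation of \eqref{eq:Sp} to $r\le1$. The next weight is
$$\Omega(k_1,k_2)=\omega(k_1)\omega(k_2)-\delta_{k_1k_2}\max(k_1+1,0).$$
Our second result determines the sizes at which each correction is present.

\begin{thm}\label{thm:sharp}
Let $N,r\ge1$.
\begin{enumerate}[(i)]
\item If $\psi_r(N,\bc)\ne0$, then $|\bc|\ge r(N+r-1)$, $|\bc|\equiv rN\pmod 2$, and $\bc$ is a sum of $r$ partitions each of size at least $N$. In particular $\ell(\bc)\ge r$.
\item If $|\bc|=r(N+r-1)$, then $\psi_r(N,\bc)=(-1)^{r(r-1)/2}\chi^\lambda(\bc)$. Here $\chi^\lambda(\bc)$ is the value on cycle type $\bc$ of the irreducible character of $S_{|\bc|}$ indexed by the rectangle $\lambda$ with $r$ rows of length $N+r-1$.
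\item For every $m\ge r(N+r-1)$ with $m\equiv rN\pmod2$ there is a $\bc$ with $|\bc|=m$, $\ell(\bc)=r$ and $\psi_r(N,\bc)=1$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:range}
Let $R\ge0$. The truncation of \eqref{eq:Sp} to $r\le R$ is correct for all $\ba$ of size $m$ if and only if $m$ is odd or
$$m<(R+1)(2n+R+2).$$
In particular \eqref{eq:EP} holds for $|\ba|\le4n+5$, and fails for some $\ba$ of each even size $m\ge4n+6$. The truncation of \eqref{eq:SO} to $r\le R$ is correct for $|\ba|<(R+1)(N+R)$, and fails for some $\ba$ of size $(R+1)(N+R)$.
\end{cor}

The successive symplectic ranges are thus $2n+1,\ 4n+5,\ 6n+11,\ldots$ By Theorem \ref{thm:sharp}(ii), for $|\ba|=4n+6$ the right side of \eqref{eq:EP} exceeds the left side by $(-1)^{\ell(\ba)}\chi^{(2n+3,2n+3)}(\ba)$. For $\tr(U)^{4n+6}$ the excess is the Catalan number $C_{2n+3}$. For instance $\int_{\USp(2)}\tr(U)^{10}\,\mathrm dU=42$, whereas \eqref{eq:EP} gives $84$.

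The proof of Theorem \ref{thm:main} uses no arithmetic. It starts from the identity of Basor and Ehrhardt \cite[Proposition 4.1]{BE09} for Toeplitz plus Hankel determinants, an analog of the Geronimo--Case--Borodin--Okounkov formula \cite{GC79,BO00}. Courteaut and Johansson \cite{CJ21} used this identity for normal approximation of traces. Basor and Conrey \cite{BC23} used it for ratios of characteristic polynomials, where the expansion of the determinant produces the ``swap'' terms; our index $r$ plays the role of the number of swaps. We specialize the identity to a symbol with nilpotent coefficients, for which every order of the expansion can be evaluated in closed form.

\begin{rem}
Two other bodies of work are close to ours. In proving \eqref{eq:gauss}, Hughes and Rudnick \cite[\S3]{HR03}, following Soshnikov \cite{Sos00}, write the cumulants for arbitrary exponents as alternating sums of lattice point counts, and Lemma \ref{lem:count} is akin to their counting lemma. Those sums could also be made into a formula valid for all $\ba$, but there even the Gaussian term emerges only after cancellation, and neither \eqref{eq:EP} nor the later thresholds are visible. A grading like ours occurs in the bounded Littlewood identities for Schur functions (see \cite[\S I.5]{Mac95}), whose expansions have a number of terms growing with $|\ba|$. What is new here is the compact form of all the corrections to \eqref{eq:EP}, together with their exact ranges.
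\end{rem}

\begin{rem}\label{rem:cost}
Put $\ell=\ell(\ba)$. Although Theorem \ref{thm:main} has more than exponentially many terms in $\ell$, the moments can be evaluated in $O(\ell^29^\ell)$ arithmetic operations (Proposition \ref{prop:cost}). A substantially shorter evaluation is not to be expected. If the parts $j_1,\ldots,j_\ell$ of $\ba$ are divisible by $3$, then $M(\USp(2),\ba)$, being the constant term of $\big(1-\frac12(z^2+z^{-2})\big)\prod_i(z^{j_i}+z^{-j_i})$, counts the solutions of $\pm j_1\pm\cdots\pm j_\ell=0$. For parts given in binary, deciding whether it vanishes is therefore the NP-complete partition problem \cite{Kar72}.
\end{rem}

\subsection{Applications to linear statistics of eigenvalues}

Let $f\in C^\infty(\R/\Z)$ be even and real, with Fourier coefficients $\hat f(j)$. For $\nu\in\N$ and a matrix $U$ with eigenvalues $e^{2\pi i\theta_1},\ldots,e^{2\pi i\theta_d}$, put
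$$W_{f,\nu}(U)=\sum_{k=1}^df(\theta_k)e^{2\pi i\nu\theta_k}.$$
The variance of this narrow bandwidth statistic on $\USp(2n)$ was found by Rudnick and Waxman \cite[Proposition 5.3]{RW19}. Entin and Pirani \cite[Theorem 2]{EP24} showed that its $m$-th moment is Gaussian up to $O(n^{(m-1)/2})$ when $\epsilon n\le\nu\le4n/m-n^{1/2}$. They asked whether for larger $\nu$ the moments remain Gaussian, with variance $\|f\|_{L^2}^2\min(\nu,2n)$. The answer is yes, uniformly in both parameters.

\begin{thm}\label{thm:linear}
Let $G=\USp(d)$ with $d$ even, or $G=\SO(d)$. For all $d,\nu,m\ge1$, with $\mu=\min(\nu,d)$,
$$\int_G\big(W_{f,\nu}(U)-d\hat f(\nu)\big)^m\,\mathrm dU=\eta_m\,(m-1)!!\,\|f\|_{L^2}^m\,\mu^{m/2}+O_{f,m}\big(\mu^{\lfloor(m-1)/2\rfloor}\big).$$
If $\nu\ge\epsilon d$, the term $d\hat f(\nu)$ may be omitted, the implied constant then depending also on $\epsilon$.
\end{thm}

The proof is by cumulants, as in \cite{Sos00,HR03}, and is given in \S\ref{sec:linear}.

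\subsection{Applications to character sums}

Let $q$ be an odd prime power and let $j_1,\ldots,j_\ell$ be the parts of $\ba$. The arithmetic input to \eqref{eq:EP} is the sum of Jacobi symbols
$$T(n;\ba)=\sum_{\substack{h\in\F_q[x]\text{ monic}\\\deg h=2n+1}}\ \sum_{\substack{P_1,\ldots,P_\ell\text{ distinct monic primes}\\\deg P_i=j_i}}\ \prod_{i=1}^\ell j_i\left(\frac h{P_i}\right).$$
Its asymptotics for $|\ba|\le4n+1$ were obtained in \cite[\S4]{ERR13} and \cite[Proposition 3.1]{EP24}. Passing in the opposite direction, from matrix integrals to arithmetic, we remove this restriction.

\begin{thm}\label{thm:char}
For all $n\ge1$ and $\ba\in\mathcal P$,
$$q^{-2n-1-|\ba|/2}\,T(n;\ba)=\sum_{r=0}^{\ell(\ba)}(-1)^r\psi_r(2n+2,\ba)+O_{n,\ba}(q^{-1/2}).$$
\end{thm}

\section{Hankel determinants and the generating function}\label{sec:hankel}

\begin{conv}
Fix $\ba\in\mathcal P$ and list its parts as $j_1,\ldots,j_\ell$. For $S\subset\{1,\ldots,\ell\}$ let $\ba_S$ be the partition with parts $j_i$, $i\in S$. Each $\bb\le\ba$ equals $\ba_S$ for exactly $\binom\ba\bb$ sets $S$. We work over the ring
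$$\mathcal R=\R[t_1,\ldots,t_\ell]/(t_1^2,\ldots,t_\ell^2),$$
in which all our exponentials and logarithms are finite sums. We write $t_S=\prod_{i\in S}t_i$ and $\tau_j=\sum_{i:\,j_i=j}t_i$. For a Laurent polynomial $v(z)$, we denote its coefficient at $z^k$ by $v_k$, and put $\tilde v(z)=v(1/z)$.
\end{conv}

Let $\O^+(N)=\SO(N)$ and let $\O^-(N)$ be the other coset in $\O(N)$, with its invariant probability measure. For any of our groups or cosets $G$ define
$$\mathcal E(G)=\int_G\exp\Big(-\sum_it_i\tr(U^{j_i})\Big)\mathrm dU=\sum_S(-1)^{|S|}M(G,\ba_S)\,t_S.$$
The Gaussian counterparts of $\mathcal E(G)$ are
\begin{equation}\label{eq:G}
\mathcal G_\pm=\sum_S(\pm1)^{|S|}g(\ba_S)\,t_S=\exp\sum_j\Big(\pm\eta_j\tau_j+\tfrac12j\tau_j^2\Big),
\end{equation}
both expressions being equal to $\mathbb E\exp\big(\pm\sum_j\tau_j(\sqrt jX_j+\eta_j)\big)$. Put
$$u(z)=\exp\sum_j\tau_jz^j=\prod_i(1+t_iz^{j_i}),\qquad\gamma(z)=\frac{u(z)}{\tilde u(z)}=\prod_i\big(1+t_i(z^{j_i}-z^{-j_i})\big).$$
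For $N\ge1$ let $H_N=(\gamma_{N+s+s'})_{s,s'\ge0}$. This Hankel matrix has finitely many nonzero entries, all in the ideal $(t_1,\ldots,t_\ell)$. Thus $\det(I\pm H_N)$ is an ordinary finite determinant, and $H_N^{\ell+1}=0$.

The following is the Basor--Ehrhardt identity \cite{BE09} in our setting. We include a short proof, an algebraic version of theirs, to fix the signs and to cover small $N$.

\begin{prop}\label{prop:BE}
For all $n,N\ge1$,
$$\mathcal E(\USp(2n))=\mathcal G_+\det(I-H_{2n+2}),\qquad\mathcal E(\O^\pm(N))=\mathcal G_-\det\big(I\pm(-1)^NH_N\big).$$
\end{prop}

\begin{proof}
For $\USp(2n)$ put $N=2n+2$ and $\xi=-1$. For $\O^\pm(N)$ put $\xi=\pm(-1)^N$. Let $x$ run over the nonnegative elements of $N/2+\Z$, with $x=0$ omitted if $\xi=-1$. Let $e_x(\theta)$ be $\cos x\theta$ if $\xi=1$ and $\sin x\theta$ if $\xi=-1$, normalized in $L^2[0,\pi]$.

By the Weyl integration formula \cite[\S3.1]{Mec19}, the spectrum of $U$ consists of some forced eigenvalues $\pm1$ and of pairs $e^{\pm i\theta_1},\ldots,e^{\pm i\theta_p}$, whose angles have density $\frac1{p!}\det(e_x(\theta_k))^2_{x<N/2,\,k\le p}$ on $[0,\pi]^p$. The forced eigenvalues do not change when $N$ is increased by $2$. The integrand of $\mathcal E(G)$ is the product of $u(\zeta)^{-1}$ over the eigenvalues $\zeta$ of $U$. So Andr\'eief's identity gives $\mathcal E(G)=C\Delta_N$, where $C$ is the contribution of the forced eigenvalues and
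$$\Delta_N=\det(B_{xy})_{x,y<N/2},\qquad B_{xy}=\int_0^\pi\frac{e_x(\theta)e_y(\theta)}{(u\tilde u)(e^{i\theta})}\,\mathrm d\theta.$$
An empty determinant equals $1$.

All infinite matrices below are banded, so their products involve only finite sums. The matrix $B$ represents multiplication by $(u\tilde u)^{-1}$ on the span of the $e_x$, and so $B^{-1}$ represents multiplication by $u\tilde u$. For $x=N/2+s$ and $y=N/2+s'$ with $s,s'\ge0$ this gives
$$(B^{-1})_{xy}=(u\tilde u)_{s-s'}+\xi\,(u\tilde u)_{N+s+s'}.$$
Let $L=(u_{s-s'})_{s,s'\ge0}$, which is lower triangular with unit diagonal. Multiplying out,
$$(L^{\mathsf t}L)_{ss'}=(u\tilde u)_{s-s'},\qquad(L^{\mathsf t}H_NL)_{ss'}=(\gamma\tilde u^2)_{N+s+s'}=(u\tilde u)_{N+s+s'}.$$
Hence the block $x,y\ge N/2$ of $B^{-1}$ is $L^{\mathsf t}(I+\xi H_N)L$.

Split $B$ into blocks $B_{11},B_{12},B_{21},B_{22}$ according to whether the indices are $<N/2$ or $\ge N/2$. The block $B_{11}$ is invertible, being the identity modulo nilpotents. The Schur complement is the inverse of the corresponding block of $B^{-1}$, that is,
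$$B_{22}-B_{21}B_{11}^{-1}B_{12}=L^{-1}(I+\xi H_N)^{-1}(L^{\mathsf t})^{-1}.$$
Take the leading $k\times k$ minor of both sides. On the left it is $\Delta_{N+2k}/\Delta_N$. On the right the triangular factors do not affect it, so for large $k$ it is $\det(I+\xi H_N)^{-1}$. Therefore
$$\mathcal E(G)=C\Delta_{N+2k}\det(I+\xi H_N)$$
for large $k$. Now $C\Delta_{N+2k}$ is $\mathcal E(\USp(2n+2k))$ or $\mathcal E(\O^\pm(N+2k))$. By \eqref{eq:gauss}, for large $k$ it equals $\mathcal G_+$ or $\mathcal G_-$ respectively. For $\O^-$ we use here that $\mathcal E(\O^-)=2\mathcal E(\O)-\mathcal E(\SO)$.
\end{proof}

\section{The contribution of cycles}\label{sec:cycles}

\begin{lem}\label{lem:count}
The number $\omega(k_1,\ldots,k_p)$ counts the $s\in\Z_{\ge0}^p$ with $s_i+s_{i+1}=k_i$ for $1\le i\le p$, where $s_{p+1}=s_1$. Consequently
\begin{equation}\label{eq:Omegacount}
\Omega(k_1,\ldots,k_r)=\sum_{\sigma\in S_r}\sgn(\sigma)\,\#\{s\in\Z_{\ge0}^r:\ s_i+s_{\sigma(i)}=k_i\text{ for all }i\}.
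\end{equation}
In particular $\Omega$ is symmetric, and vanishes if some $k_i$ is negative.
\end{lem}

\begin{proof}
By induction, the equations are equivalent to $s_{i+1}=(-1)^i(s_1-A_i)$ for $0\le i\le p$. These numbers are all nonnegative exactly when $\alpha\le s_1\le\beta$. The closing condition $s_{p+1}=s_1$ reads $A_p=0$ for even $p$, and $2s_1=A_p$ for odd $p$. This gives \eqref{eq:omega}. The system in \eqref{eq:Omegacount} splits into independent systems of this kind, one for each cycle of $\sigma$.
\end{proof}

Expansion in principal minors gives
\begin{equation}\label{eq:minors}
\det(I+\xi H_N)=\sum_{r=0}^\ell\xi^r\Psi_r,\qquad\Psi_r=\sum_{0\le s_1<\cdots<s_r}\det(\gamma_{N+s_i+s_{i'}})_{1\le i,i'\le r},
\end{equation}
with $\Psi_0=1$. From the product defining $\gamma$ we also have
\begin{equation}\label{eq:gamma}
\gamma_k=\sum_{\substack{D\subset S\subset\{1,\ldots,\ell\}\\|\ba_S|-2|\ba_D|=k}}(-1)^{|D|}\,t_S.
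\end{equation}

\begin{prop}\label{prop:coeff}
We have $\Psi_r=\sum_S\psi_r(N,\ba_S)\,t_S$ for all $r\ge0$.
\end{prop}

\begin{proof}
The case $r=0$ is clear, so let $r\ge1$. The minor in \eqref{eq:minors} is symmetric in $s_1,\ldots,s_r$ and vanishes when two of them coincide. Using \eqref{eq:Omegacount} we get
$$\Psi_r=\frac1{r!}\sum_{s\in\Z_{\ge0}^r}\sum_{\sigma\in S_r}\sgn(\sigma)\prod_{i=1}^r\gamma_{N+s_i+s_{\sigma(i)}}=\frac1{r!}\sum_{k\in\Z^r}\Omega(k_1,\ldots,k_r)\prod_{i=1}^r\gamma_{N+k_i}.$$
Substitute \eqref{eq:gamma}. Since $t_i^2=0$, the coefficient of $t_S$ is
$$\frac1{r!}\sum_{\substack{S=S_1\sqcup\cdots\sqcup S_r\\D_i\subset S_i}}(-1)^{|D_1|+\cdots+|D_r|}\,\Omega\big(|\ba_{S_1}|-2|\ba_{D_1}|-N,\ldots,|\ba_{S_r}|-2|\ba_{D_r}|-N\big).$$
Collecting the terms with given $\bc_i=\ba_{S_i}$ and $\bd_i=\ba_{D_i}$ yields \eqref{eq:psi}.
\end{proof}

\section{Final assembly}\label{sec:final}

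\begin{proof}[Proof of Theorem \ref{thm:main}]
Compare the coefficients of $t_1\cdots t_\ell$ in Proposition \ref{prop:BE}, using \eqref{eq:G}, \eqref{eq:minors} and Proposition \ref{prop:coeff}. We obtain
\begin{align*}
(-1)^\ell M(\USp(2n),\ba)&=\sum_Sg(\ba_S)\sum_{r=0}^\ell(-1)^r\psi_r(2n+2,\ba-\ba_S),\\
(-1)^\ell M(\O^\pm(N),\ba)&=\sum_S(-1)^{|S|}g(\ba_S)\sum_{r=0}^\ell(\pm1)^r(-1)^{rN}\psi_r(N,\ba-\ba_S).
\end{align*}
Grouping the sets $S$ by $\bb=\ba_S$ gives \eqref{eq:Sp} and \eqref{eq:SO}. Averaging over the two cosets gives \eqref{eq:O}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In parts (i) and (ii) take $\ba=\bc$, so that $\psi_r(N,\bc)$ is the coefficient of $t_1\cdots t_\ell$ in $\Psi_r$.

(i) By \eqref{eq:gamma}, if $t_S$ occurs in $\gamma_k$, then $|\ba_S|\ge k$ and $|\ba_S|\equiv k\pmod2$. Each term of a minor in \eqref{eq:minors} is a product of $r$ factors $\gamma_k$. Their indices are all at least $N$, and add up to
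$$rN+2(s_1+\cdots+s_r)\ge rN+r(r-1).$$
The three assertions follow.

(ii) If $|\bc|=r(N+r-1)$, equality must hold in all the inequalities just used for $|\ba_S|$ and for the sum of the indices. So only $(s_1,\ldots,s_r)=(0,\ldots,r-1)$ contributes, and only the terms of \eqref{eq:gamma} with $D=\emptyset$. We may therefore replace $\Psi_r$ by $\det(u_{N+s+s'})_{0\le s,s'<r}$.

Consider the specialization of symmetric functions which sends the power sum $p_j$ to $j\tau_j$. It sends the complete symmetric function $h_k$ to $u_k$. After reversing the order of the rows, the Jacobi--Trudi identity \cite[I, (3.4)]{Mac95} identifies our determinant with $(-1)^{r(r-1)/2}$ times the image of the Schur function $s_\lambda$. By the Frobenius formula \cite[\S I.7]{Mac95}, this image is
$$\sum_{|\bb|=|\bc|}\chi^\lambda(\bb)\prod_j\frac{\tau_j^{b_j}}{b_j!}.$$
Its coefficient at $t_1\cdots t_\ell$ is $\chi^\lambda(\bc)$.

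(iii) Write $m=rN+(r-1)(r-2)+2k$, where $k\ge r-1$ by assumption. Let $\bc$ have the $r-1$ parts $N+2(i-1)$, $1\le i\le r-1$, and the further part $N+2k$. Since $\Omega$ vanishes at negative arguments, in a nonzero term of \eqref{eq:psi} each $\bc_i$ is a single part and each $\bd_i$ is $\mathbf 0$. By symmetry,
$$\psi_r(N,\bc)=\Omega(k_1,\ldots,k_r),\qquad k_i=2(i-1)\ \ (i<r),\quad k_r=2k.$$
In \eqref{eq:Omegacount}, the contribution of a fixed $s$ is the determinant of the matrix whose $(i,i')$ entry is $1$ if $s_i+s_{i'}=k_i$ and $0$ otherwise. It vanishes if two coordinates of $s$ coincide, so we may assume that they are distinct.

Suppose that $s_i+s_{\sigma(i)}=k_i$ for all $i$. We claim that $s_i=i-1$ and $\sigma(i)=i$ for $i<r$. Indeed, if this holds for all smaller indices, then $s_i$ and $s_{\sigma(i)}$ are both at least $i-1$ and have sum $2(i-1)$. So both equal $i-1$, and $\sigma(i)=i$. It follows that $\sigma=\mathrm{id}$ and $s=(0,\ldots,r-2,k)$. These coordinates are distinct, so $\Omega(k_1,\ldots,k_r)=1$.
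\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
Put $N=2n+2$ in the symplectic case. By Theorem \ref{thm:sharp}(i), all terms with $r>R$ vanish when $|\ba|<(R+1)(N+R)$. Also, $g(\bb)\neq0$ forces $|\bb|$ to be even, so all terms of \eqref{eq:Sp} vanish when $|\ba|$ is odd.

Conversely, let $m\ge(R+1)(N+R)$ with $m\equiv(R+1)N\pmod2$. Take for $\ba$ the partition of Theorem \ref{thm:sharp}(iii) with $r=R+1$. As $\ell(\ba)=R+1$, the only nonzero omitted term has $\bb=\mathbf 0$ and $r=R+1$, and it equals $\pm1$.
\end{proof}

We now justify the operation count in Remark \ref{rem:cost}. Since the entries of $H_N$ are nilpotent,
\begin{equation}\label{eq:log}
\log\det(I+\xi H_N)=\sum_{r=1}^\ell\frac{(-1)^{r-1}\xi^r}r\tr H_N^r.
\end{equation}

\begin{prop}\label{prop:cost}
Each moment in Theorem \ref{thm:main} can be computed from $n$ or $N$ and the parts $j_1,\ldots,j_\ell$ by $O(\ell^29^\ell)$ arithmetic operations (including integer division) and comparisons.
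\end{prop}

\begin{proof}
A multiplication in $\mathcal R$ costs $O(3^\ell)$ operations, and an exponential costs $O(\ell3^\ell)$. By Proposition \ref{prop:BE}, \eqref{eq:G} and \eqref{eq:log}, it suffices to compute $\tr H_N^r$ for $1\le r\le\ell$.

Fix $s\ge0$ and put $v^{(r)}(z)=\sum_k(H_N^r)_{ks}z^k$. Then $v^{(0)}=z^s$, and $v^{(r+1)}$ is obtained from $z^{-N}\gamma(z)v^{(r)}(1/z)$ by deleting the negative powers of $z$. By induction, $v^{(r)}$ is a linear combination of the monomials
$$t_{\operatorname{supp}\varepsilon}\,z^{\varepsilon\cdot j+s}\quad(r\text{ even}),\qquad t_{\operatorname{supp}\varepsilon}\,z^{\varepsilon\cdot j-s-N}\quad(r\text{ odd}),$$
where $\varepsilon\in\{0,\pm1\}^\ell$ and $\varepsilon\cdot j=\sum\varepsilon_ij_i$. Store the coefficients in an array indexed by $\varepsilon$, and multiply by the $\ell$ factors of $\gamma$ one at a time. Each step then costs $O(\ell3^\ell)$, so the entries $(H_N^r)_{ss}$, $r\le\ell$, cost $O(\ell^23^\ell)$ in total.

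This computation depends on $s$ only through its position relative to the numbers $-\varepsilon\cdot j$ and $\varepsilon\cdot j-N$, which govern the deletions, and $(\varepsilon\cdot j-N)/2$, which govern the extraction of the coefficient of $z^s$. Sorting these numbers splits $\Z_{\ge0}$ into $O(3^\ell)$ intervals, possibly single points, on each of which all the $(H_N^r)_{ss}$ are constant. They vanish on the unbounded interval. One computation for each bounded interval gives the traces.
\end{proof}

\section{Application to linear statistics of eigenvalues}\label{sec:linear}

In this section implied constants depend only on $f$ and $m$. We put $N=d+2$ for $\USp(d)$ and $N=d$ for $\SO(d)$. For $j=(j_1,\ldots,j_m)$ let $\kappa(j)$ be the joint cumulant of $\tr(U^{j_1}),\ldots,\tr(U^{j_m})$. It is unchanged by changing the signs of the $j_i$. We write $\|\cdot\|$ for the $\ell^1$ norm and $\mathbf 1=(1,\ldots,1)$.

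\begin{lem}\label{lem:cum}
There are functions $K_\delta:[1,\infty)\times\R^m\to\R$, indexed by $\delta\in\{\pm1\}^m$ and independent of $G$, which are Lipschitz with constant $O(1)$ and satisfy $K_\delta(N,0)=0$, such that for all $j\in\N^m$
\begin{equation}\label{eq:cum}
\kappa(j)=\sum_{\delta:\ \delta\cdot j=0}K_\delta(N,j)+O(1).
\end{equation}
Moreover $\kappa(j)\ll\min(\|j\|,N)$, and for $m=2$ we have $\kappa(\nu,\nu)=\min(\nu,d)+O(1)$.
\end{lem}

\begin{proof}
Take $\ba$ with parts $j_1,\ldots,j_m$. Then $(-1)^m\kappa(j)$ is the coefficient of $t_1\cdots t_m$ in $\log\mathcal E(G)$, which we compute from Proposition \ref{prop:BE} and \eqref{eq:log}. The term $\log\mathcal G_\pm$ contributes $O(1)$ if $m=1$ and nothing if $m\ge3$. If $m=2$, it contributes $j_1$ when $j_1=j_2$ and $0$ otherwise, and we include this in $K_{(1,-1)}$.

By Lemma \ref{lem:count},
$$\tr H_N^r=\sum_{k\in\Z^r}\omega(k_1,\ldots,k_r)\prod_{i=1}^r\gamma_{N+k_i}.$$
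By \eqref{eq:gamma}, the coefficient of $t_1\cdots t_m$ here is a sum of $O(1)$ terms $\pm\omega(y_1-N,\ldots,y_r-N)$. The $y_i$ are signed sums of the $j$'s over the blocks of an ordered set partition of $\{1,\ldots,m\}$. For odd $r$ these terms are bounded. For even $r$ we have $\xi^r=1$, and in \eqref{eq:omega} we have $A_r=\delta\cdot j$ for some $\delta\in\{\pm1\}^m$ and $\beta-\alpha=\rho(j)-N$. Here $\rho$ is a minimum minus a maximum of linear forms with coefficients $0,\pm1$. So the term is $\pm\max(\rho(j)-N+1,0)$ if $\delta\cdot j=0$, and $0$ otherwise. Collecting the terms with the same $\delta$ proves \eqref{eq:cum}.

The bound $\kappa(j)\ll\|j\|$ follows from $K_\delta(N,0)=0$. For $\USp(2)$, where $N=4$, the traces are bounded and so $\kappa(j)=O(1)$. Comparing \eqref{eq:cum} for $G$ and for $\USp(2)$, and using the Lipschitz property in $N$, gives $\kappa(j)\ll N$. Finally, the computation above gives $\kappa(\nu,\nu)=\nu-\max(\nu-N+1,0)+O(1)$.
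\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Let $\kappa_m$ be the $m$-th cumulant of
$$W_{f,\nu}(U)-d\hat f(\nu)=\sum_{v\ne-\nu}\hat f(v)\tr(U^{\nu+v}).$$
By multilinearity,
$$\kappa_m=\sum_{\substack{v\in\Z^m\\v_i\ne-\nu}}\hat f(v_1)\cdots\hat f(v_m)\,\kappa(\nu\mathbf 1+v).$$
Note that $\sum_v(1+\|v\|)\prod_i|\hat f(v_i)|=O(1)$. If $\|v\|\ge\nu$, then $\kappa(\nu\mathbf 1+v)\ll\|v\|$ by Lemma \ref{lem:cum}, so such $v$ contribute $O(1)$.

If $\|v\|<\nu$, then $\nu\mathbf 1+v\in\N^m$, and $\delta\cdot(\nu\mathbf 1+v)=0$ holds if and only if $\delta\cdot\mathbf 1=\delta\cdot v=0$. Also $K_\delta(N,\nu\mathbf 1+v)=K_\delta(N,\nu\mathbf 1)+O(\|v\|)$. Hence
$$\kappa_m=\sum_{\delta\cdot\mathbf 1=0}K_\delta(N,\nu\mathbf 1)\sum_{\substack{\delta\cdot v=0\\\|v\|<\nu}}\hat f(v_1)\cdots\hat f(v_m)+O(1).$$
Since $K_\delta(N,\nu\mathbf 1)\ll\nu$, dropping the condition $\|v\|<\nu$ costs $O(1)$. As $\hat f$ is even, the inner sum then equals $\int_0^1f^m$. Applying \eqref{eq:cum} once more,
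$$\kappa_m=\kappa(\nu\mathbf 1)\int_0^1f(\theta)^m\,\mathrm d\theta+O(1).$$
For odd $m$ no $\delta$ satisfies $\delta\cdot\mathbf 1=0$. Lemma \ref{lem:cum} therefore gives
$$\kappa_2=\|f\|_{L^2}^2\,\mu+O(1),\qquad\kappa_m=O(1)\ \ (m\text{ odd}),\qquad\kappa_m=O(\mu)\ \ (m\text{ even}).$$

The $m$-th moment is the sum, over all set partitions of $\{1,\ldots,m\}$, of the product of $\kappa_{|B|}$ over the blocks $B$. The partitions into pairs contribute $\eta_m(m-1)!!\,\kappa_2^{m/2}$. Every other partition has at most $\lfloor(m-1)/2\rfloor$ blocks of even size. This proves the stated formula. If $\nu\ge\epsilon d$, omitting $d\hat f(\nu)$ changes only $\kappa_1$, and only by $O_{f,\epsilon}(1)$.
\end{proof}

\section{Application to character sums}\label{sec:char}

Here $n$ and $\ba$ are fixed, and $P$ denotes a monic prime of $\F_q[x]$. We use two standard results, recalled in \cite[\S2]{EP24}. First, to a monic squarefree $h$ of degree $2k+1$ is attached a Frobenius class $\Theta_h$ in $\USp(2k)$, which satisfies the explicit formula
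\begin{equation}\label{eq:explicit}
\sum_{e\deg P=j}\deg P\left(\frac hP\right)^e=-q^{j/2}\tr(\Theta_h^j).
\end{equation}
The sum is over $P$ and $e\ge1$, and the trace is $0$ if $k=0$. Second, by Katz and Sarnak \cite[Theorems 9.6.10 and 10.1.18.3]{KS99}, the average of a fixed product of traces of powers of $\Theta_h$, over the $q^{2n+1}-q^{2n}$ monic squarefree $h$ of degree $2n+1$, equals the corresponding integral over $\USp(2n)$ up to $O(q^{-1/2})$.

\begin{proof}[Proof of Theorem \ref{thm:char}]
For monic $h$ of degree $2n+1$ put
$$Y_P=q^{-\deg P/2}\deg P\left(\frac hP\right),\qquad\Pi_h=\prod_P(1+Y_P\tau_{\deg P})\in\mathcal R.$$
Each factor is linear in the $t_i$, so $q^{-|\ba|/2}T(n;\ba)$ is the coefficient of $t_1\cdots t_\ell$ in $\sum_h\Pi_h$. We have
$$\log\Pi_h=\sum_j\sum_{e=1}^\ell\frac{(-1)^{e-1}}e\,\tau_j^e\sum_{\deg P=j}Y_P^e.$$
There are $q^j/j+O(q^{j/2})$ primes of degree $j$, and $O(1)$ of them divide $h$. Hence
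$$\sum_{\deg P=j}Y_P^2=j+O(q^{-1/2}),\qquad\sum_{\deg P=j}Y_P^e=O(q^{-1/2})\quad(e\ge3).$$

Suppose that $h$ is squarefree, and divide \eqref{eq:explicit} by $q^{j/2}$. The terms with $e=2$ contribute $\eta_j+O(q^{-1/2})$, and those with $e\ge3$ contribute $O(q^{-1/2})$. So
$$\sum_{\deg P=j}Y_P=-\tr(\Theta_h^j)-\eta_j+O(q^{-1/2}).$$
Comparing with \eqref{eq:G}, and using that the traces are bounded, we find that coefficientwise
$$\Pi_h=\mathcal G_+^{-1}\exp\Big(-\sum_it_i\tr(\Theta_h^{j_i})\Big)+O(q^{-1/2}).$$

If $h$ is not squarefree, write $h=h_1h_2^2$ with $h_1$ monic, squarefree and of odd degree. The sums $\sum_{\deg P=j}Y_P$ for $h$ and $h_1$ differ by $O(q^{-1/2})$, so they are bounded, by \eqref{eq:explicit} for $h_1$. Thus $\Pi_h=O(1)$ for each of these $q^{2n}$ polynomials. The Katz--Sarnak theorem and Proposition \ref{prop:BE} now give
$$q^{-2n-1}\sum_h\Pi_h=\mathcal G_+^{-1}\mathcal E(\USp(2n))+O(q^{-1/2})=\det(I-H_{2n+2})+O(q^{-1/2}).$$
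Taking the coefficient of $t_1\cdots t_\ell$, by means of \eqref{eq:minors} and Proposition \ref{prop:coeff}, completes the proof.
\end{proof}

\begin{thebibliography}{ERR13}

\bibitem[BC23]{BC23} E. Basor and B. Conrey, \emph{Factoring determinants and applications to number theory}, arXiv:2306.13635.

\bibitem[BE09]{BE09} E. L. Basor and T. Ehrhardt, \emph{Determinant computations for some classes of Toeplitz-Hankel matrices}, Oper. Matrices 3 (2009), 167--186.

\bibitem[BO00]{BO00} A. Borodin and A. Okounkov, \emph{A Fredholm determinant formula for Toeplitz determinants}, Integral Equations Operator Theory 37 (2000), 386--396.

\bibitem[CJ21]{CJ21} K. Courteaut and K. Johansson, \emph{Multivariate normal approximation for traces of orthogonal and symplectic matrices}, arXiv:2103.03791.

\bibitem[DE01]{DE01} P. Diaconis and S. N. Evans, \emph{Linear functionals of eigenvalues of random matrices}, Trans. Amer. Math. Soc. 353 (2001), 2615--2633.

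\bibitem[DS94]{DS94} P. Diaconis and M. Shahshahani, \emph{On the eigenvalues of random matrices}, J. Appl. Probab. 31A (1994), 49--62.

\bibitem[EP24]{EP24} A. Entin and N. Pirani, \emph{Moments of traces of random symplectic matrices and hyperelliptic $L$-functions}, arXiv:2409.04844.

\bibitem[ERR13]{ERR13} A. Entin, E. Roditty-Gershon and Z. Rudnick, \emph{Low-lying zeros of quadratic Dirichlet $L$-functions, hyper-elliptic curves and random matrix theory}, Geom. Funct. Anal. 23 (2013), 1230--1261.

\bibitem[GC79]{GC79} J. S. Geronimo and K. M. Case, \emph{Scattering theory and polynomials orthogonal on the unit circle}, J. Math. Phys. 20 (1979), 299--310.

\bibitem[HR03]{HR03} C. P. Hughes and Z. Rudnick, \emph{Mock-Gaussian behaviour for linear statistics of classical compact groups}, J. Phys. A 36 (2003), 2919--2932.

\bibitem[Kar72]{Kar72} R. M. Karp, \emph{Reducibility among combinatorial problems}, in Complexity of Computer Computations, Plenum, 1972, 85--103.

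\bibitem[KS99]{KS99} N. M. Katz and P. Sarnak, \emph{Random Matrices, Frobenius Eigenvalues, and Monodromy}, Amer. Math. Soc., 1999.

\bibitem[KO08]{KO08} J. P. Keating and B. E. Odgers, \emph{Symmetry transitions in random matrix theory \& $L$-functions}, Comm. Math. Phys. 281 (2008), 499--528.

\bibitem[Mac95]{Mac95} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford Univ. Press, 1995.

\bibitem[Mec19]{Mec19} E. S. Meckes, \emph{The Random Matrix Theory of the Classical Compact Groups}, Cambridge Univ. Press, 2019.

\bibitem[RW19]{RW19} Z. Rudnick and E. Waxman, \emph{Angles of Gaussian primes}, Israel J. Math. 232 (2019), 159--199.

\bibitem[Sos00]{Sos00} A. Soshnikov, \emph{The central limit theorem for local linear statistics in classical compact groups and related combinatorial identities}, Ann. Probab. 28 (2000), 1353--1370.

\end{thebibliography}

\end{document}
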